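\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{url}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\var}{\mathit{var}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Model Counting for Bounded Clique-Width\\ by Collecting Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Slivovsky and Szeider that the
models of a CNF formula can be counted in polynomial time when its
incidence graph has bounded symmetric clique-width. The number of
models is the sum of the coefficients of a product of binomials, one
for each variable and each clause. We multiply out this product along
a decomposition tree and collect terms after every multiplication. For
$m$ clauses and rank-width $k$, at most $(m+1)^k$ terms remain each time.
\end{abstract}

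\section{Introduction}

The model counting problem (\#SAT) asks how many truth assignments
satisfy a CNF formula. It is \#P-complete~\cite{Valiant79}, but it can
be solved efficiently when the incidence graph $I(F)$ of the input
formula $F$ has bounded treewidth~\cite{FMR08,SamerSzeider10} or
bounded modular treewidth~\cite{PSS13}. Slivovsky and Szeider extended
these results to graph classes of bounded \emph{symmetric
clique-width}. These are exactly the classes of bounded
clique-width~\cite{Courcelle04}, and exactly those of bounded
rank-width~\cite{OumSeymour06}. Writing $\#\textnormal{SAT}(\CCC)$ for
\#SAT on formulas $F$ with $I(F)\in\CCC$, we give a new proof of their
theorem.

\begin{theorem}[\cite{SlivovskySzeider13}]\label{thm:main}
If $\CCC$ is a graph class of bounded symmetric clique-width, then
$\#\textnormal{SAT}(\CCC)$ can be solved in polynomial time.
\end{theorem}

The obstacle to dynamic programming is that a clause in the processed
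part of the formula may still be waiting for an unprocessed variable
to satisfy it, and exponentially many sets of waiting clauses can
occur. The original proof deals with this by guessing which clauses
will be satisfied from outside. S{\ae}ther, Telle, and
Vatshelle~\cite{STV15} streamlined and generalized the argument, and
theirs is the simplest earlier proof we know of. It keeps the guesses,
called \emph{expectations}. A bottom-up pass and a top-down pass list
two families of clause sets for each node, and a third pass fills
tables indexed by pairs of such sets, using a recurrence that links
six indices. Bova et al.~\cite{BCMS15} recast this kind of dynamic
programming as a circuit construction.

In our proof no clause ever waits. By inclusion--exclusion, a clause
is either ignored, with sign $+$, or required to be \emph{false}, with
sign $-$. Requiring a clause to be false simply assigns its variables.
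A partial solution is therefore a partial assignment with an integer
coefficient, and two partial solutions are combined by taking their
union. We need no expectations, no precomputed index sets, and no
description of what an individual table entry counts. There is a
single pass, whose correctness rests on one exchange lemma. The
exponent also improves. For $m$ clauses and a decomposition tree of
rank-width $k$, the runtime is $(m+1)^{2k}$ times a fixed polynomial,
where the bounds of~\cite{STV15} give the exponent $3k$ and those
of~\cite{SlivovskySzeider13} give $6\cdot 2^k$.

The tools we combine are known. Inclusion--exclusion over falsified
clauses goes back to Iwama~\cite{Iwama89} and
Lozinskii~\cite{Lozinskii92}. In the form used here, with one binary
choice per variable and per clause, it underlies reductions from \#SAT
to \#2SAT with weights $\pm1$~\cite{BDGH,LMW22}. Keeping one
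representative of all partial solutions that behave alike across a cut
follows Bui-Xuan, Telle, and Vatshelle~\cite{BTV11}. The proof of
Lemma~\ref{lem:few} adapts the induced matching argument
of~\cite{BelmonteVatshelle13,STV15}. Alternating products with
reductions is familiar from bottom-up knowledge
compilation~\cite{CCMMV26}. In that area, de Colnet and
Szeider~\cite{deColnetSzeider26} study representations based on linear
algebra, and they report a related bound, in terms of induced
matchings, on the rank of the truth table of a CNF formula across a
partition of its variables. Our contribution is the observation that
the signed expansion makes expectations unnecessary, and the proof
that results from it.

The only result we use without proof is an algorithm for finding a
decomposition tree (Theorem~\ref{thm:decomp}), which plays the same
role in~\cite{SlivovskySzeider13}. The degree of the polynomial in
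Theorem~\ref{thm:main} has to grow with the width unless
$\mathrm{FPT}=\mathrm{W}[1]$~\cite{OPS13}.

\section{Preliminaries}

\paragraph{Formulas.}
The \emph{literals} of a variable $x$ are $x$ and $\ol{x}$. For a
literal $\ell$, we write $\var(\ell)$ for its variable and $\ol{\ell}$
for its complement. A set of literals is \emph{consistent} if it
contains no complementary pair. \emph{Clauses} are finite consistent
sets of literals, and a \emph{formula} $F$ is a finite set of clauses.
Its set of variables is $\var(F)$, and its \emph{length} is
$\sum_{C\in F}|C|$. We write $\#F$ for the number of assignments
$\tau:\var(F)\to\{0,1\}$ that make some literal of every clause true.
The \emph{incidence graph} $I(F)$ has the vertices $\var(F)\cup F$ and
joins each clause to the variables of its literals.

\paragraph{Decomposition Trees.}
Let $G$ be a graph with vertex set $V$. For $A\subseteq V$, put
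$\ol{A}=V\setminus A$ and let $M_A$ be the submatrix of the adjacency
matrix with rows $A$ and columns $\ol{A}$. Let $\rho(A)$ be its rank
over $\mathbb{Z}_2$, with $\rho(\emptyset)=\rho(V)=0$.

A \emph{decomposition tree} of $G$ is a rooted tree whose leaves are
the elements of $V$ and whose inner nodes have two children each. We
write $V_z$ for the set of leaves in the subtree of a node $z$. The
\emph{rank-width} of the tree is $\max_z\rho(V_z)$. The
\emph{symmetric clique-width} of $G$ is the least $k$ such that, in
some decomposition tree, the matrix $M_{V_z}$ of every non-root node
$z$ has at most $k$ distinct rows and at most $k$ distinct columns.
Such a tree has rank-width at most $k$, because the rank of a matrix
is at most its number of distinct rows.

\begin{theorem}[Hlin\v{e}n\'y and Oum~\cite{HlinenyOum08}]\label{thm:decomp}
For every fixed $k$ there is an $O(n^3)$ time algorithm that, given a
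graph with $n\ge2$ vertices, finds a decomposition tree of rank-width
at most $k$ if there is one.
\end{theorem}

\paragraph{Terms.}
Given a formula $F$, a \emph{term} is a consistent set of literals
over $\var(F)$. We think of it as the partial assignment that makes
these literals \emph{false}. We compute with formal integer
combinations of symbols $[t]$, one for each term $t$, and multiply
them by extending the rule
\[
  [t]\,[u]=
  \begin{cases}
    [t\cup u] & \text{if $t\cup u$ is consistent,}\\
    0         & \text{otherwise}
  \end{cases}
\]
bilinearly. This multiplication is commutative and associative, with
unit $[\emptyset]$. We write $\sigma(q)$ for the sum of the
coefficients of a combination $q$. The map $\sigma$ is linear.

\section{A One-Pass Algorithm for \#SAT}

Throughout this section, $F$ is a formula with $m$ clauses and length
$l$, and $V=\var(F)\cup F$ is the vertex set of $I(F)$. We assume
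$\var(F)\neq\emptyset$, as the problem is trivial otherwise. With each
variable $x$ and each clause $C$ we associate a binomial:
\[
  p_x=[\{x\}]+[\{\ol{x}\}],\qquad p_C=[\emptyset]-[C].
\]

\begin{lemma}\label{lem:product}
$\#F=\sigma\bigl(\prod_{v\in V}p_v\bigr)$.
\end{lemma}
\begin{proof}
The product of the binomials $p_x$ is $\sum_\tau[t_\tau]$, where
$\tau$ ranges over all assignments to $\var(F)$ and $t_\tau$ is the
set of literals that $\tau$ makes false. Now $[t_\tau][C]$ equals $0$
if $\tau$ satisfies $C$, and $[t_\tau]$ otherwise. So multiplying by
$p_C$ keeps the assignments that satisfy $C$ and deletes the others.
\qed
\end{proof}

The next definition describes the terms that arise when only some of
the binomials are multiplied, and what we need to know about them.

\begin{definition}
Let $A\subseteq V$. A term $t$ is an \emph{$A$-term} if it contains a
literal of every variable in $A$, and each of its other literals lies
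in a clause $C\in A$ with $C\subseteq t$. The \emph{crossing part} of
a clause $C\in F$ and the \emph{$A$-signature} of a term $t$ are
\begin{align*}
  C^A       &= \{\,\ell\in C : \text{exactly one of $C$ and $\var(\ell)$ is in $A$}\,\},\\
  \sig_A(t) &= \{\,C\in F : C^A\subseteq t\,\}.
\end{align*}
\end{definition}

The terms of $p_v$ are $\{v\}$-terms, and a consistent union of an
$A$-term and a $B$-term is an $(A\cup B)$-term. We show that $A$-terms
with the same signature are interchangeable, and that there are few
signatures.

\begin{lemma}\label{lem:exchange}
Let $t$ and $t'$ be $A$-terms with $\sig_A(t)=\sig_A(t')$, and let $u$
be an $\ol{A}$-term. Then $t\cup u$ is consistent if and only if
$t'\cup u$ is. That is, $\sigma([t][u])=\sigma([t'][u])$.
\end{lemma}
\begin{proof}
Suppose not. By symmetry we may assume that $t\cup u$ is consistent,
while $\ell\in t'$ and $\ol{\ell}\in u$ for some literal $\ell$.

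If $\var(\ell)\in\ol{A}$, then $\ell$ lies in a clause $C\in A$ with
$C\subseteq t'$. Thus $C\in\sig_A(t')=\sig_A(t)$, and so
$\ell\in C^A\subseteq t$. This contradicts the consistency of
$t\cup u$.

If $\var(\ell)\in A$, then $\ol{\ell}$ lies in a clause $C\in\ol{A}$
with $C\subseteq u$. Since $t$ contains a literal of every variable in
$A$ and $t\cup u$ is consistent, we have $C^A\subseteq t$. Thus
$C\in\sig_A(t)=\sig_A(t')$, and so $\ol{\ell}\in C^A\subseteq t'$.
This contradicts the consistency of $t'$.
\qed
\end{proof}

\begin{lemma}\label{lem:few}
For every $A\subseteq V$, there are at most $(m+1)^{\rho(A)}$ distinct
$A$-signatures.
\end{lemma}
\begin{proof}
Given a term $t$, let $U$ be the union of the crossing parts contained
in $t$. Choose an inclusion-minimal $S\subseteq F$ with
$\bigcup_{C\in S}C^A=U$. As $\sig_A(t)=\sig_A(U)$, the set $S$
determines the signature of $t$. It therefore suffices to show that
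$|S|\le\rho(A)$.

By minimality, each $C\in S$ has a literal in $C^A$ that lies in no
$D^A$ with $D\in S\setminus\{C\}$. Since $U$ is consistent, the
variable $x_C$ of this literal does not occur in any such $D^A$ with
either sign. Hence the edges $Cx_C$, for $C\in S$, form an induced
matching in the graph of all edges of $I(F)$ between $A$ and $\ol{A}$.
Their endpoints select an $|S|\times|S|$ identity submatrix of $M_A$,
so $|S|\le\rho(A)$.
\qed
\end{proof}

To \emph{collect} a combination of $A$-terms, group its terms by
$A$-signature, keep an arbitrary term from each group, and give it the
sum of the coefficients of its group. Given a decomposition tree of
$I(F)$, the algorithm is as follows.

\begin{enumerate}
\item For each leaf $v$, let $q_v=p_v$.
\item For each inner node $z$, in bottom-up order, multiply out
  $q_{z_1}q_{z_2}$, where $z_1$ and $z_2$ are the children of $z$.
  Collect the result, with $A=V_z$, to obtain $q_z$.
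\item Output $\sigma(q_r)$, where $r$ is the root.
\end{enumerate}

\noindent
By induction, $q_{z_1}q_{z_2}$ and $q_z$ are combinations of
$V_z$-terms, so Step~2 is well defined.

\begin{proposition}\label{prop:algorithm}
Given $F$ and a decomposition tree of $I(F)$ of rank-width at most
$k$, the algorithm outputs $\#F$ in time $(m+1)^{2k}P(l)$, where $P$
is a polynomial that does not depend on $k$.
\end{proposition}
\begin{proof}
At any stage after Step~1, let $Z$ be the set of processed nodes that
have no processed parent. The sets $V_z$ with $z\in Z$ partition $V$.
We claim that
\begin{equation}\label{eq:invariant}
  \sigma\Bigl(\prod_{z\in Z}q_z\Bigr)=\#F
\end{equation}
holds throughout. Initially, this is Lemma~\ref{lem:product}. When a
node $z$ is processed, replacing the factors $q_{z_1}$ and $q_{z_2}$
by their product changes nothing. The product $w$ of the remaining
factors is a combination of $\ol{V_z}$-terms (at the root,
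$w=[\emptyset]$). Collecting replaces $V_z$-terms $t$ by $V_z$-terms
$t'$ with the same signature, and $\sigma([t]\,w)=\sigma([t']\,w)$ by
Lemma~\ref{lem:exchange} and linearity. So~(\ref{eq:invariant}) is
preserved. At the end $Z=\{r\}$, and the output is correct.

Every $q_z$ has at most $(m+1)^k$ terms. For inner nodes this is
Lemma~\ref{lem:few}. For leaves it holds because $I(F)$ has an edge,
so that $m,k\ge1$. Each of the $|V|-1\le 2l$ inner nodes thus requires
at most $(m+1)^{2k}$ products of two terms. Forming such a product,
computing its signature, and finding its group in a trie of $m$-bit
strings takes time polynomial in $l$. Finally, the sum of the absolute
values of the coefficients is at most $2$ at a leaf, is
submultiplicative, and does not increase under collecting. Hence all
coefficients are at most $2^{|V|}$ in absolute value and have $O(l)$
bits.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
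Let the constant $k$ bound the symmetric clique-width of the graphs in
$\CCC$. If $I(F)\in\CCC$, then $I(F)$ has a decomposition tree of
rank-width at most $k$, and Theorem~\ref{thm:decomp} finds one in time
$O(l^3)$. Proposition~\ref{prop:algorithm} then yields $\#F$ in time
$(m+1)^{2k}P(l)$.
\qed
\end{proof}

\section{Conclusion}

For bounded symmetric clique-width, models can be counted by
multiplying out binomials and collecting terms. The width enters only
as a bound on the induced matching in Lemma~\ref{lem:few}. So
Proposition~\ref{prop:algorithm} holds, with the same proof, for any
given decomposition tree whose cuts have no induced matching with more
than $k$ edges, that is, for mim-width at most $k$. Because the method
relies on cancellation, it does not directly give the MaxSAT algorithm
of~\cite{STV15} or the circuits of~\cite{BCMS15}. We do not know
whether multiplying and collecting can be done in time nearly linear
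in the bound $(m+1)^k$ on the number of terms.

\end{document}
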